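# Smooth ground states in the Parker problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker's hypothesis (1972) says that a small perturbation of a line-tied magnetic equilibrium has, in general, no smooth equilibrium to relax to. We disprove this for force-free fields without nulls joining two periodic plates, with no restriction on the size of the current or the shape of the plates. Near any equilibrium without neutral modes, every field-line topology carries a smooth equilibrium. If the original field is linearly stable, the new equilibrium is a strict local energy minimizer in $L^2$, so no nearby state with current sheets has lower energy. We also give two examples of classes with no smooth ground state. In one, the uniform field with an arbitrarily small gas pressure, the total current diverges along every minimizing sequence.

## 1. Introduction

### 1.1 The problem

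Let $\Omega=\mathbb T^2\times(0,L)$, where $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with vertical coordinate $z$. "Smooth" means $C^\infty$ up to the boundary.

A *braid* is a smooth divergence-free field $B$, with $B_3>0$ on both plates, such that the field line through each point runs from the bottom plate to the top. Let $\Gamma_a$ be the line starting at $(a,0)$, lifted to $\mathbb R^2\times[0,L]$, and let $(\varphi(a),L)$ be its end point. The *data* of $B$ are $f=B_3|_{z=0}$ and $\varphi$. Two braids are *equivalent* if they have the same data. Frozen-in motions that fix the plates preserve the data.

Given a smooth positive definite symmetric matrix $M$ on $\overline\Omega$, put
$$E(B)=\tfrac12\int_\Omega MB\cdot B .$$
Call $B$ *force-free* if $\operatorname{curl}(MB)=\alpha B$ for some function $\alpha$. Flat plates correspond to $M=I$. A region $\Theta(\Omega)$ between curved plates corresponds to $M=D\Theta^TD\Theta/\det D\Theta$. Any given braid has $B_3>0$ everywhere in coordinates that follow its field lines, so assuming this of a reference field loses no generality.

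Parker [20] proposed that an equilibrium subjected to an arbitrary small perturbation will in general relax to a state with current sheets, because no smooth equilibrium has the perturbed topology. This is the formulation in the review [21]. It is maintained as the "magnetostatic theorem" in [17] and is described as open in [14].

### 1.2 Previous results

The strongest rigorous existence result with prescribed topology that I know is due to Buffoni and Wahlén [6]. It treats perturbations of a **constant** field between flat plates by Nash–Moser iteration. Data in $H^{13+j}$ give flux functions in $H^{6+j}$. The smallness threshold depends on $j$, so $C^\infty$ solutions are not obtained. They also prove convexity of the energy in a $C^2$-small neighbourhood of the constant field.

Bineau [5] and Kaiser, Neudert and von Wahl [16] construct force-free fields with small prescribed current, but do not prescribe $\varphi$. Formal and linear arguments against the hypothesis appear in [23, 26], and arguments for it in [15, 17, 19]. See [25] for numerical evidence. Nonlinear stability is known for special force-free fields without line-tying [1].

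Rigorous obstructions to smooth relaxation use closed field lines [10] or planar saddle points [13]. Braids have neither. For the energy with gas pressure, the lack of coercivity is discussed in [7], which notes that this does not decide whether minimizers exist.

### 1.3 Results

Let $B$ be a force-free braid. For a smooth displacement $\xi$ vanishing on the plates, put $b=\operatorname{curl}(\xi\times B)$. The second variation of the energy [4] is
$$Q(b)=\int_\Omega Mb\cdot b-\alpha\,(\xi\times B)\cdot b .$$

* $B$ is *stable* if $Q(b)\ge c\|\xi\times B\|_2^2$ for some $c>0$ and all such $\xi$.
* $B$ is *marginal* if it has a *neutral mode*, meaning such a $b\neq0$ with $(\operatorname{curl}(Mb)-\alpha b)\times B=0$.

Stable fields are not marginal. Potential braids are stable. So are the fields $(0,\sin\theta(x_1),\cos\theta(x_1))$ with $M=I$ and $|\theta|<\pi/2$, whose current is arbitrarily large: for them $Q=\int|B\cdot\nabla\xi|^2+(\operatorname{div}\xi)^2$ when $\xi\perp B$.

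In Theorems 1 and 2, $B^*$ is a force-free braid with $B_3^*>0$ and parameters $\mathfrak p^*=(M^*,f^*,\varphi^*)$.

**Theorem 1 (existence).** *Suppose $B^*$ is not marginal. For every smooth $\mathfrak p=(M,f,\varphi)$ in a $C^6$-neighbourhood of $\mathfrak p^*$, there is a smooth force-free braid $B_{\mathfrak p}$ with these parameters. It tends to $B^*$ in $C^2$ as $\mathfrak p\to\mathfrak p^*$. No other solution lies in a fixed $C^4$-neighbourhood of $B^*$.*

**Theorem 2 (nonlinear energy principle).** *Suppose $B^*$ is stable. There are $r,c>0$ such that, for all smooth $\mathfrak p$ sufficiently $C^6$-close to $\mathfrak p^*$,*
$$E(\tilde B)-E(B_{\mathfrak p})\ \ge\ c\,\|\tilde B-B_{\mathfrak p}\|_2^2\tag{1}$$
*for every braid $\tilde B$ equivalent to $B_{\mathfrak p}$ with $\|\tilde B-B_{\mathfrak p}\|_2\le r$. If $B^*$ is potential, one can take $r=\infty$.*

No bound on the derivatives of $\tilde B$ is assumed, and $\tilde B_3$ may change sign. Inequality (1) passes to strong $L^2$ limits, including limits with current sheets.

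**Corollary.** *Let $B^*$ be stable. Let $B^0$ be smooth and divergence-free, with $(M,B^0)$ sufficiently $C^6$-close to $(M^*,B^*)$. Then a frozen-in motion fixing the plates carries $B^0$ to a smooth equilibrium $B_{\mathfrak p}$. Every $L^2$-continuous path of equivalent braids that starts at $B^0$ and has energy at most $E(B^0)$ satisfies (1) for all time.*

Marginality is exceptional in Parker's flat geometry.

**Theorem 3.** *Let $M=I$, and let $B$ be a force-free braid with $B_3>0$. Its restriction to $\mathbb T^2\times[0,h]$ is marginal for only finitely many $h\in(0,L]$.*

Finally, smooth ground states can fail to exist once gas pressure or large deformations are allowed. For $\gamma>1$ and a smooth pressure $p_0>0$, the states accessible from $(e_3,p_0)$ are given by
$$B\circ\Psi=\partial_z\Psi/\det D\Psi,\qquad p\circ\Psi=p_0/(\det D\Psi)^\gamma .$$
Here $\Psi$ is a smooth diffeomorphism isotopic to the identity relative to the plates. Their energy is $W=\int\frac12|B|^2+\frac{p}{\gamma-1}$.

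**Theorem 4.**

*(a) Take flat plates, $L=1$ and $\gamma>1$. There are smooth $p_0>0$ of arbitrarily small supremum such that every $W$-minimizing sequence of accessible states has $\int|\operatorname{curl}B_n|\to\infty$. In particular, no accessible state minimizes $W$.*

*(b) Without pressure, there are smooth curved periodic plates and a braid between them whose equivalence class contains no minimizer of $E$.*

In (b) the minimizing sequences create a null, not a sheet. I do not decide whether every large braid between flat plates has a smooth force-free equilibrium. Nor do I prove that a particular dissipative dynamics reaches the minimum in (1).

### 1.4 Method

The starting point is the idea of Alonso-Orán and Velázquez [2], developed in [3] for the Grad–Rubin problem. One treats the current on the inflow boundary as an unknown, transports it along field lines, and recovers the field from a div–curl system. The remaining boundary condition becomes a non-convolution integral equation for that current.

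Here the remaining condition is the field-line map. The principal part of the resulting equation is an inductance operator, which is positive. It can therefore be inverted at any braid, with no smallness assumption.

The Fredholm property that follows is analogous to that of the two-dimensional Euler exponential map [9]. I also use the Lagrangian method of Ebin and Marsden [8], Hamilton's treatment of compatibility conditions [12], field-line helicity [24], and, in Theorem 4(a), Shnirelman's rescaling argument [22].

## 2. Kinematics

For any braid, let $\pi(x)=a$ for $x\in\Gamma_a$, and put $d\Phi=f\,da$. With $t$ the time of the flow of $B$,
$$B=f(\pi)\,\nabla\pi_1\times\nabla\pi_2,\qquad \int_\Omega g=\int_{\mathbb T^2}\Big(\int_{\Gamma_a}g\,dt\Big)d\Phi .\tag{2}$$

Now assume $B_3>0$. Parametrize $\Gamma_a$ by $X(a,z)=(\eta(a,z),z)$ and put $J=\det D_a\eta$, so that $J\,(B_3\circ X)=f$. Let $\mathcal H$ be the space of divergence-free $L^2$ fields tangent to the plates. Let $\mathcal D$ be the space of divergence-free $L^2$ fields on $\mathbb T^2$.

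For a field $b$, define the horizontal field $\xi=\xi[b]$ by
$$B\cdot\nabla(\xi\cdot\nabla\pi)=b\cdot\nabla\pi,\qquad \xi|_{z=0}=0,\tag{3}$$
and put
$$Rb(a)=\int_0^LJ\,(b\cdot\nabla\pi)\circ X\,dz=f(a)\,D\varphi(a)^{-1}\xi(\varphi(a),L).$$
Both $\xi[\cdot]$ and $R$ are bounded from $H^k$ to $H^k$ for all $k\ge0$. For $\sigma:\mathbb T^2\to\mathbb R^2$, write $\pi^*\sigma=\sum_i\sigma_i(\pi)\nabla\pi_i$. Then
$$\int_\Omega\pi^*\sigma\cdot b=\int_{\mathbb T^2}\sigma\cdot Rb,\qquad \operatorname{curl}\pi^*\sigma=\Big(\frac{\operatorname{curl}\sigma}{f}\circ\pi\Big)B.\tag{4}$$

Taking $\sigma$ to be a gradient shows that $R\mathcal H\subset\mathcal D$. For $y\in\mathcal D$, define a horizontal field $\Lambda y$ by
$$(\Lambda y)\circ X=(LJ)^{-1}D_a\eta\;y .$$
It is the Piola transform of $(y/L,0)$. Hence $\Lambda y\in\mathcal H$, $R\Lambda y=y$, and $\Lambda$ preserves $H^k$.

Put $\mathcal T=\{b\in\mathcal H:Rb=0\}$.

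**Lemma 1.** *The smooth elements of $\mathcal T$ are dense in $\mathcal T$. They are exactly the fields $\operatorname{curl}(\xi\times B)$ with $\xi$ smooth and zero on the plates, and then $\xi\times B=\xi[b]\times B$. Moreover,*
$$\int b\cdot Y=\int(\xi[b]\times B)\cdot\operatorname{curl}Y\qquad(b\in\mathcal T,\ Y\in H^1).\tag{5}$$

*Proof.* For density, approximate $b$ by smooth $b_n\in\mathcal H$ and subtract $\Lambda Rb_n$.

Every smooth $\xi$ satisfies
$$\operatorname{curl}(\xi\times B)\cdot\nabla\pi_i=\operatorname{div}\big((\xi\times B)\times\nabla\pi_i\big)=B\cdot\nabla(\xi\cdot\nabla\pi_i).$$
So if $\xi$ vanishes on the plates, then $b=\operatorname{curl}(\xi\times B)$ lies in $\mathcal T$, and $\xi-\xi[b]$ is parallel to $B$.

Conversely, let $b\in\mathcal T$ be smooth. The field $b-\operatorname{curl}(\xi[b]\times B)$ is divergence-free, parallel to $B$, and tangent to the bottom plate, so it vanishes. Integration by parts and density give (5). ∎

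If $B$ is force-free, then $\alpha=\alpha_0\circ\pi$ for a function $\alpha_0$ on $\mathbb T^2$. Put
$$Sb=\alpha b-(\xi[b]\cdot\nabla\alpha)B .$$
This operator is bounded on each $H^k$. For $b\in\mathcal T$ we have $Sb=\operatorname{curl}(\alpha\,\xi[b]\times B)$, and
$$\int Sb\cdot Y=\int\alpha\,(\xi[b]\times B)\cdot\operatorname{curl}Y\qquad(Y\in H^1).\tag{6}$$
By Lemma 1, stability implies $Q>0$ on $\mathcal T\setminus\{0\}$. By (5), a neutral mode has $Q(b)=0$.

We also need the Coulomb gauge. Let $A$ be smooth with $A\times e_3=0$ on the plates. Let $A'=A-\nabla\chi$, where $\chi$ minimizes $\|A-\nabla\chi\|_2$ among functions that are constant on each plate. Then $\operatorname{div}A'=0$ and $\int A_3'=0$, and $A'\times e_3=0$ on the plates. Hence $\|\nabla A'\|_2=\|\operatorname{curl}A\|_2$, and Poincaré's inequality gives
$$\|A'\|_{H^1}\le C\|\operatorname{curl}A\|_2 .\tag{7}$$

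## 3. The integral equation for the inflow current

**Lemma 2.** *For every integer $k\ge4$, the map*
$$\mathcal L_0(b,\beta)=\operatorname{curl}(Mb)-(\beta\circ\pi)B$$
*is an isomorphism from $(\mathcal T\cap H^k)\times H^{k-1}(\mathbb T^2)$ onto the divergence-free fields in $H^{k-1}(\Omega)$.*

*Proof.* If $\mathcal L_0(b,\beta)=0$, then (5) with $Y=Mb$ gives $b=0$, and so $\beta=0$.

Now let $G\in H^{k-1}$ be divergence-free. After adding a constant to $\beta$, we may assume that $G$ has zero flux through horizontal sections. Then $G=\operatorname{curl}Y$ with $Y\in H^k$.

Let $\mathbb PY=M^{-1}(Y-\nabla w)$, where $w$ solves the Neumann problem that makes $\mathbb PY\in\mathcal H$. The operator $\mathbb P$ is bounded on $H^k$. We look for a solution of the form
$$b=\mathbb P(Y+\pi^*\sigma),\qquad \beta=(\operatorname{curl}\sigma)/f,\qquad\sigma\in\mathcal D\cap H^k .$$
By (4), $\mathcal L_0(b,\beta)=G$. The remaining condition $Rb=0$ is the integral equation
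$$K\sigma=-R\,\mathbb PY,\qquad K=R\,\mathbb P\,\pi^*:\mathcal D\to\mathcal D .$$

*Invertibility.* Let $\sigma\in\mathcal D$ and $b_\sigma=\mathbb P\pi^*\sigma$. By (4),
$$\langle K\sigma,\sigma\rangle=\int Mb_\sigma\cdot b_\sigma,\qquad \|\sigma\|_2^2=\int\pi^*\sigma\cdot\Lambda\sigma=\int Mb_\sigma\cdot\Lambda\sigma\le C\|b_\sigma\|_2\|\sigma\|_2 .$$
Thus $K$ is coercive, and hence invertible, on $\mathcal D$.

*Regularity.* Put $Z=J\,DX^{-1}(M^{-1}\circ X)DX^{-T}$. In the coordinates $(a,z)$, $K\sigma$ is the horizontal part of $\int_0^LZ\big((\sigma,0)-\nabla w\big)dz$, where
$$\int Z\big((\sigma,0)-\nabla w\big)\cdot\nabla\zeta=0\quad\text{for all }\zeta\in H^1 .$$
By the Lax–Milgram lemma, $K=K(Z)$ depends smoothly, in operator norm, on the positive definite matrix $Z\in C(\overline\Omega)$. If $\tau_h$ denotes translation in $a$, then
$$\tau_hK^{-1}y=K(\tau_hZ)^{-1}\tau_hy .$$
For $y\in\mathcal D\cap H^k$, the right side is a $C^k$ function of $h$ with values in $L^2$. Therefore $K^{-1}y\in H^k$. ∎

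**Lemma 3.** *At every force-free braid, $\mathcal L(b,\beta)=\mathcal L_0(b,\beta)-Sb$ is Fredholm of index zero between the same spaces. It is an isomorphism unless $B$ is marginal.*

*Proof.* The operator $S$ is compact from $H^k$ to $H^{k-1}$, which gives the index. If $\mathcal L(b,\beta)=0$, then $\mathcal L_0(b,\beta)\in H^k$, so $b\in H^{k+1}$ by Lemma 2. By iteration $b$ is smooth. A nonzero element of the kernel therefore gives a neutral mode. ∎

## 4. Proof of Theorem 1

**Step 1: Lagrangian formulation.** The unknown is
$$U=(V,\alpha_0)\in H^4(\Omega;\mathbb R^3)\times H^3(\mathbb T^2),$$
close to $U^*=(B^*\circ X^*,\alpha_0^*)$. Define
$$\eta=a+\int_0^z\frac{(V_1,V_2)}{V_3}\,dz',\qquad X=(\eta,z),\qquad \nabla_X=DX^{-T}\nabla .$$
Then $X$ is an $H^4$ diffeomorphism. The end map $\eta_L=\eta(\cdot,L)$ also has $H^4$ regularity, because it is given by an integral in $z$.

With $g=f/\det D\varphi$, define $F(U;\mathfrak p)=(G,d,r_0,r_L,e)$ by
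$$G=\operatorname{curl}_X\big((M\circ X)V\big)-\alpha_0V,\qquad d=\operatorname{div}_XV,$$
$$r_0=V_3|_{z=0}-f,\qquad r_L=V_3|_{z=L}-g,\qquad e=\eta_L-\varphi .$$
The target space is
$$\mathcal Y=H^3(\Omega)^3\times H^3(\Omega)\times H^{7/2}(\mathbb T^2)^2\times H^4(\mathbb T^2)^2 .$$
Since $H^3$ is an algebra, $F$ and $D_UF$ are continuous in $(U,\mathfrak p)$ for $\mathfrak p\in C^6$. If $F=0$, then $V\circ X^{-1}$ is force-free and has data $(f,\varphi)$.

The components of $F$ satisfy two identities. Writing $J_L=\det D\eta_L$, they are
$$\operatorname{div}_XG+\alpha_0d=0,$$
$$\int_0^LJd\,dz+r_0-J_Lr_L-g\operatorname{cof}\!\Big(\frac{D\eta_L+D\varphi}2\Big):De=0.\tag{8}$$
The first holds because $V\cdot\nabla_X=V_3\partial_z$ annihilates $\alpha_0$. For the second, integrate the Piola identity $Jd=\partial_z(JV_3)$ and use that the $2\times2$ determinant is quadratic.

Write these identities as $N(U;\mathfrak p)F(U;\mathfrak p)=0$. Here $N:\mathcal Y\to H^2(\Omega)\times H^3(\mathbb T^2)$ is linear and depends continuously on $(U,\mathfrak p)$ in operator norm. Its value $N_*$ at $(U^*,\mathfrak p^*)$ is surjective: choose $d$ to obtain the second component, and then $G$ to obtain the first.

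**Step 2: the linearization.** In this step we drop the stars. For a variation $(\dot V,\beta)$, define $\xi$ and $b$ by
$$\xi\circ X=(\dot\eta,0),\qquad \dot V=(b+\xi\cdot\nabla B)\circ X .$$
Thus $b$ is the Eulerian variation of the field. Linearizing $B\cdot\nabla\pi=0$ gives (3), so $\xi=\xi[b]$. Since (3) is uniquely solvable, $\dot V\mapsto b$ is an automorphism of $H^4$. In these variables,
$$DF(b,\beta)=\Big(\mathcal L(b,\beta)\circ X,\ (\operatorname{div}b)\circ X,\ b_3|_{z=0},\ (b_3+\xi\cdot\nabla B_3)\circ X|_{z=L},\ \xi\circ X|_{z=L}\Big).$$
An element of the kernel has $b\in\mathcal T$, so $DF$ is injective by Lemma 3.

We claim that the range of $DF$ is $\ker N_*$. Differentiating $NF=0$ shows that the range is contained in $\ker N_*$. Conversely, take $(G,d,r_0,r_L,e)\in\ker N_*$ and put $\bar e=e\circ\varphi^{-1}$. With $B_3$ evaluated on the top plate, (8) reads
$$\int_0^LJd\,dz+r_0=J_L\big[r_L+(B_3\operatorname{div}\bar e)\circ\varphi\big].\tag{9}$$
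We subtract three elements of the range.

1. Solve the Neumann problem for $b=\nabla w\in H^4$ with
$$\operatorname{div}b=d\circ X^{-1},\qquad b_3|_{z=0}=r_0,\qquad b_3|_{z=L}=r_L\circ\varphi^{-1}-\bar e\cdot\nabla B_3 .$$
Its solvability condition is the integral of (9). After subtracting $DF(b,0)$, we may assume that $d=0$, $r_0=0$ and $r_L=(\bar e\cdot\nabla B_3)\circ\varphi$.

2. Now (9) says that $\operatorname{div}(B_3\bar e)=0$. Equivalently, $y=fD\varphi^{-1}e\in\mathcal D\cap H^4$. Subtracting $DF(\Lambda y,0)$ leaves an element $(G,0,0,0,0)$.

3. The first identity says that $G\circ X^{-1}$ is divergence-free. By Lemma 3, this last element is in the range.

This proves the claim.

**Step 3: solution.** Let $\Pi$ be the orthogonal projection of $\mathcal Y$ onto $\ker N_*$. The implicit function theorem gives a continuous, locally unique solution $U(\mathfrak p)$ of $\Pi F=0$. The residual $y=F(U(\mathfrak p);\mathfrak p)$ is orthogonal to $\ker N_*$. So, for $\mathfrak p$ near $\mathfrak p^*$,
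$$\|y\|\le C\|N_*y\|=C\|(N_*-N)y\|\le\tfrac12\|y\| .$$
Hence $F=0$. Convergence in $C^2$ follows from $H^4\subset C^2$. Any solution that is $C^4$-close to $B^*$ gives a $U$ close to $U^*$, which proves uniqueness.

**Step 4: smoothness.** Let $\mathfrak p$ be smooth. Let $\tau_h$ act on $U$, $M$, $f$ and $\varphi-\mathrm{id}$ by horizontal translation. Then $F(\tau_hU;\tau_h\mathfrak p)=0$, so local uniqueness gives $\tau_hU(\mathfrak p)=U(\tau_h\mathfrak p)$ for small $h$.

The map $(U,h)\mapsto\Pi F(U;\tau_h\mathfrak p)$ is $C^\infty$. Hence $h\mapsto\tau_hU(\mathfrak p)$ is $C^\infty$ as well. It follows that $\alpha_0$ is smooth and that all horizontal derivatives of $V$ lie in $H^4$.

The linear map $v\mapsto(e_3\times Mv,\,v_3)$ is injective. The equations $G=0$ and $d=0$ therefore express $\partial_zV$ as a smooth function of $X,D_a\eta,V,D_aV,\alpha_0$. Together with $\partial_z\eta=(V_1,V_2)/V_3$, this gives all $z$-derivatives by induction. ∎

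## 5. Proof of Theorem 2 and the Corollary

Write $B=B_{\mathfrak p}$, with footpoint map $\pi$ and current $\alpha=\alpha_0\circ\pi$. By Section 4, the objects $B$, $\pi$ and $\alpha_0$ converge in $C^1$ as $\mathfrak p\to\mathfrak p^*$. All constants below are therefore uniform in $\mathfrak p$.

Let $\tilde B$ be an equivalent braid, with footpoint map $\tilde\pi$ and field lines $\tilde\Gamma_a$. Put $b=\tilde B-B\in\mathcal H$ and $\varepsilon^2=\int Mb\cdot b$. Then
$$E(\tilde B)-E(B)=\tfrac12\varepsilon^2+I,\qquad I=\int MB\cdot b.\tag{10}$$

**Step 1: deviation of field lines.** Let $T(a)$ be the transit time of $\tilde\Gamma_a$, and let $\ell(a)=\int_{\tilde\Gamma_a}|b|\,dt$. Since
$$L=\int_{\tilde\Gamma_a}\tilde B_3\,dt\ge T\min B_3-\ell,$$
we have $T\le C(1+\ell)$. Also $\ell^2\le T\int_{\tilde\Gamma_a}|b|^2dt$. Hence (2) gives
$$\int\min(\ell,\ell^2)\,d\Phi\le C\varepsilon^2.\tag{11}$$

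The two braids have the same data, so $c_a=\pi\circ\tilde\Gamma_a$ is a closed loop in $\mathbb R^2$ based at $a$. Its velocity is $b\cdot\nabla\pi$, so its length is at most $C\ell(a)$. In particular $|\tilde\pi-\pi|\le C\ell(a)$ on $\tilde\Gamma_a$. For $\psi\in C^1(\mathbb T^2)$ it follows that
$$\|\psi\circ\tilde\pi-\psi\circ\pi\|_2^2\le C\|\psi\|_{C^1}^2\int T\min(\ell,1)^2d\Phi\le C\|\psi\|_{C^1}^2\varepsilon^2.\tag{12}$$

For $\rho\in\{1,\alpha_0\}$, let $\mathcal A_\rho(a)$ be the signed area enclosed by $c_a$ with respect to $\rho\,d\Phi$:
$$\mathcal A_\rho(a)=\oint_{c_a}\Big(\int_0^1s\,(\rho f)\big(a+s(c-a)\big)ds\Big)(c-a)\times dc .$$
This formula gives
$$|\mathcal A_\rho|\le C\|\rho\|_\infty\ell^2,\qquad|\mathcal A_{\alpha_0}-\alpha_0\mathcal A_1|\le C\ell^3.\tag{13}$$

The function $\alpha_0f=(\operatorname{curl}MB)_3|_{z=0}$ has mean zero. By (4), $MB$ equals a gradient plus $\pi^*\sigma$, where $\sigma=\nabla^\perp\Delta^{-1}(\alpha_0f)+\text{const}$. Since $\pi^*\sigma\cdot B=0$,
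$$I=\int\pi^*\sigma\cdot\tilde B=\int\Big(\oint_{c_a}\sigma\Big)d\Phi=\int\mathcal A_{\alpha_0}\,d\Phi .\tag{14}$$
The constant part of $\sigma$ does not contribute to the loop integral, so we also have $|\mathcal A_{\alpha_0}|\le C\|\alpha_0\|_\infty\ell$. With (11) and (13), this gives $|I|\le C\|\alpha_0\|_\infty\varepsilon^2$ for every $\varepsilon$. If $B^*$ is potential, then $\alpha_0$ is small, and (1) follows with $r=\infty$.

From now on $\varepsilon$ is small.

**Step 2: a helicity identity.** The function $w=\tilde\pi-\pi$ is periodic and vanishes on both plates. Put $H^s=\pi+sw$ and
$$A_\rho=\int_0^1(\rho f)(H^s)\,\big(w_1\nabla H^s_2-w_2\nabla H^s_1\big)\,ds .$$
This field vanishes on the plates. By (2) and the homotopy formula for differential forms,
$$\operatorname{curl}A_\rho=j_\rho:=(\rho\circ\tilde\pi)\tilde B-(\rho\circ\pi)B\in\mathcal H .$$
Note that $j_1=b$. By (12) and (7), $\|j_\rho\|_2+\|A_\rho'\|_{H^1}\le C\varepsilon$.

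On $\tilde\Gamma_a$ we have $H^s=a+(1-s)(c_a-a)$. Therefore
$$-\mathcal A_\rho(a)=\int_{\tilde\Gamma_a}A_\rho\cdot dl=\int_{\tilde\Gamma_a}A'_\rho\cdot dl+k_\rho,\tag{15}$$
where the constant $k_\rho$ does not depend on $a$.

Define $I'=\int\alpha_0\mathcal A_1\,d\Phi$. By (15), $I'=-\int A_1\cdot(\alpha_0\circ\tilde\pi)\tilde B$. Integration by parts in (10) gives $I=\int A_1\cdot\alpha B$. Adding these,
$$I+I'=-\int A_1\cdot j_{\alpha_0}=-\int A_1'\cdot j_{\alpha_0}.\tag{16}$$

**Step 3: $I-I'=o(\varepsilon^2)$.** By (11), the set $\{\ell\le1\}$ carries at least half of the flux. Integrating (15) over it gives
$$|k_\rho|\le C\big(\|A'_\rho\|_2\|\tilde B\|_2+\varepsilon^2\big)\le C\varepsilon .$$

Fix $\delta\in(0,1)$. Let $\mathcal E=\{\ell>\delta\}$, and let $\mathcal O=\tilde\pi^{-1}(\mathcal E)$ be the union of the corresponding field lines. By (11) and $T\le C(1+\ell)$,
$$\Phi(\mathcal E)+|\mathcal O|\le C_\delta\varepsilon^2,\qquad\text{and hence}\qquad\|\tilde B\|_{L^2(\mathcal O)}\le C_\delta\varepsilon .$$
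Now (15), Hölder's inequality and $H^1\subset L^6$ give
$$\int_{\mathcal E}|\mathcal A_\rho|\,d\Phi\le\|A'_\rho\|_6\,\|\tilde B\|_{L^2(\mathcal O)}\,|\mathcal O|^{1/3}+|k_\rho|\,\Phi(\mathcal E)\le C_\delta\,\varepsilon^{8/3}.$$
Outside $\mathcal E$ we use (13) and (11). Altogether,
$$|I-I'|\le C\delta\varepsilon^2+C_\delta\varepsilon^{8/3}.$$
With (10) and (16), we obtain, uniformly as $\varepsilon\to0$,
$$2\big(E(\tilde B)-E(B)\big)=\varepsilon^2-\int A_1'\cdot j_{\alpha_0}+o(\varepsilon^2).\tag{17}$$

**Step 4: compactness.** Suppose the theorem fails. Then there are $\mathfrak p_n\to\mathfrak p^*$ and competitors $\tilde B_n$ with $0<\varepsilon_n\to0$ and
$$\limsup\ \varepsilon_n^{-2}\big(E(\tilde B_n)-E(B_n)\big)\le0 .$$
Pass to a subsequence such that $b_n/\varepsilon_n\rightharpoonup b$ in $\mathcal H$, and $A'_{1,n}/\varepsilon_n\to A$ weakly in $H^1$ and strongly in $L^2$. Then $\operatorname{curl}A=b$ and $\int M^*b\cdot b\le1$. In the rest of this step, $\pi,\alpha,R,S,\xi[\cdot]$ and $Q$ refer to $B^*$.

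Let $\psi_n\to\psi$ in $C^1(\mathbb T^2)$, and put $\theta_n=(\psi_n\circ\tilde\pi_n-\psi_n\circ\pi_n)/\varepsilon_n$. This function vanishes on both plates and satisfies
$$\tilde B_n\cdot\nabla\theta_n=-(b_n/\varepsilon_n)\cdot\nabla(\psi_n\circ\pi_n).$$
By (12) it is bounded in $L^2$. Since $\tilde B_n\to B^*$ strongly in $L^2$, every weak limit $\theta$ satisfies
$$\int\theta\,B^*\cdot\nabla\zeta=\int\zeta\,b\cdot\nabla(\psi\circ\pi)\qquad\text{for all }\zeta\in C^\infty(\overline\Omega).\tag{18}$$

Taking $\zeta=\zeta_0\circ\pi$ gives $\int\zeta_0\nabla\psi\cdot Rb=0$ for all $\zeta_0$ and $\psi$. So $Rb=0$, that is, $b\in\mathcal T$. By (3), the function $-\xi[b]\cdot\nabla(\psi\circ\pi)$ then solves (18). It equals $\theta$, because $B^*\cdot\nabla\zeta$ ranges over all smooth functions.

Now choose $\psi_n=\alpha_{0,n}$. The functions $\alpha_{0,n}\circ\tilde\pi_n$ are uniformly bounded and converge to $\alpha$ in $L^2$. Hence
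$$j_{\alpha_0,n}/\varepsilon_n=\theta_nB_n+(\alpha_{0,n}\circ\tilde\pi_n)\,b_n/\varepsilon_n\ \rightharpoonup\ Sb .$$
By (17) and (6),
$$\frac{2\big(E(\tilde B_n)-E(B_n)\big)}{\varepsilon_n^2}\ \longrightarrow\ 1-\int A\cdot Sb=\Big(1-\int M^*b\cdot b\Big)+Q(b).$$
The limit equals $1$ if $b=0$, and is positive by stability if $b\ne0$. This is a contradiction. ∎

*Proof of the Corollary.* The data of $B^0$ are $C^6$-close to those of $B^*$, so Theorem 1 applies. The Lagrangian maps $X^0$ and $X_{\mathfrak p}$ are $C^1$-close and agree on the plates. Thus $((1-t)X^0+tX_{\mathfrak p})\circ(X^0)^{-1}$ is the required motion.

For $B^0$ close enough to $B^*$, we have $\|B^0-B_{\mathfrak p}\|_2<r$ and $E(B^0)-E(B_{\mathfrak p})<cr^2$. By (1), the path can never reach distance $r$ from $B_{\mathfrak p}$. ∎

## 6. Proof of Theorem 3

**Unique continuation.** We first show that a neutral mode $b$ on $\mathbb T^2\times[0,h]$ cannot vanish in a neighbourhood of $z=h$.

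Suppose it does. Integrating (3) down from the top gives
$$\|\xi(\cdot,z)\|_2\le C\int_z^h\|b(\cdot,s)\|_2\,ds.\tag{19}$$
So $\operatorname{curl}b-Sb=(\beta\circ\pi)B$ vanishes near the top, which forces $\beta=0$. Hence $|\operatorname{curl}b|\le C(|b|+|\xi|)$.

For smooth $Y$ vanishing at $z=0$ and $z=h$, and $\tau>0$, we have the Carleman inequality
$$\tau\int e^{\tau z^2}|Y|^2\le\int e^{\tau z^2}\big(|\operatorname{curl}Y|^2+|\operatorname{div}Y|^2\big).\tag{20}$$
To prove it, take one horizontal Fourier mode, with axes chosen so that its wave vector is $(k,0)$. Put $y_\pm=(Y_1\pm iY_3)/\sqrt2$. Then
$$|\operatorname{curl}Y|^2+|\operatorname{div}Y|^2\ge|Y_2'|^2+|y_+'-ky_+|^2+|y_-'+ky_-|^2 .$$
For real $\kappa$ and $u=e^{\tau z^2/2}y$,
$$\int e^{\tau z^2}|y'-\kappa y|^2=\int|u'|^2+(\kappa+\tau z)^2|u|^2+\tau|u|^2 ,$$
and (20) follows.

Apply (20) to $\chi(z)b$, where $\chi(0)=0$ and $\chi=1$ for $z\ge\delta$. The weight increases with $z$, so (19) gives
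$$(\tau-C)\int_{z>\delta}e^{\tau z^2}|b|^2\le C_\delta e^{\tau\delta^2}.$$
Letting $\tau\to\infty$ and then $\delta\to0$ gives $b=0$, a contradiction.

**Counting.** Suppose there are neutral modes $b_i$ at infinitely many distinct heights $h_i$. Extended by zero, they belong to $\mathcal T$. By unique continuation they are linearly independent.

The form
$$q(b,b')=\int\big(b-\alpha\,\xi[b]\times B\big)\cdot b'$$
is symmetric on $\mathcal T$, by (5) and density. If $h_j\le h_i$, then (5) on the slab of height $h_i$ gives $q(b_i,b_j)=0$. So $Q$ vanishes on an infinite-dimensional subspace of $\mathcal T$.

On the other hand, (6) gives
$$Q(b)=\|b\|_2^2-\int Sb\cdot(\xi[b]\times B)' .$$
By (7), the map $b\mapsto(\xi[b]\times B)'$ is compact from $\mathcal T$ to $L^2$. Hence $Q\to1$ along any orthonormal sequence in that subspace, a contradiction. ∎

## 7. Proof of Theorem 4

### (a) The uniform field with small pressure

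Use coordinates $(x,y,z)$. We construct a state that minimizes the energy among planar states but is unstable in three dimensions.

**Step 1: a planar minimizer.** For small $\delta>0$, real $\nu$ and large integers $m$, put
$$P_\infty(s)=\delta(2+\sin2\pi s),\qquad P_m(s)=P_\infty(s)+\frac{\nu}{2\pi m}\sin2\pi ms .$$
For $m\le\infty$, let $A_m\in x+H_0^1(\mathbb T\times(0,1))$ minimize
$$\mathcal J_m(A)=\int\tfrac12|\nabla A|^2-P_m(A)\ dx\,dz .$$
Then $A_m$ is smooth and $-\Delta A_m=P_m'(A_m)$.

For small $\delta$, the functional $\mathcal J_\infty$ is strictly convex and $\|A_\infty-x\|_{C^1}\le C\delta$. For fixed $\nu$, the $A_m$ are bounded in every $W^{2,q}$ with $q<\infty$. Since $P_m\to P_\infty$ uniformly, $A_m\to A_\infty$ in $C^1$. In particular $\partial_xA_m\ge\frac12$ for large $m$.

The state
$$B_m=(-\partial_zA_m,0,\partial_xA_m),\qquad p_m=P_m(A_m)$$
is an equilibrium: $B_m\cdot\nabla B_m=\nabla\Pi_m$, where $\Pi_m=p_m+\frac12|B_m|^2$. The map $\Psi$ with $\Psi^{-1}=(A_m,y,z)$ shows that this state is accessible from $(e_3,p_0)$, for a smooth $p_0(x,z)$ with $0<p_0\le2^{\gamma+2}\delta$.

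**Step 2: instability.** Let $\kappa_m$ be the curvature vector of the field lines, and put
$$\lambda_m=\frac{\kappa_m\cdot\nabla A_m}{|B_m|^2}=\frac{\nabla\Pi_m\cdot\nabla A_m}{|B_m|^4}.$$
Since $\Delta\Pi_m=\operatorname{tr}\big((DB_m)^2\big)$ is bounded in $L^4$, we have $\lambda_m\to\lambda_\infty$ locally uniformly in the interior. Also $\lambda_\infty\not\equiv0$. Otherwise the field lines would be straight, giving $A_\infty=x$ and $P_\infty'=0$. Fix $\psi_0\in C_c^\infty(\mathbb T\times(0,1))$ with $\int\lambda_\infty\psi_0^2\ne0$.

We use the standard form of the energy principle [4; 11, Ch. 8]. At an equilibrium with $B\cdot\operatorname{curl}B=0$, the second derivative of $W$ along the flow of a compactly supported $\xi\perp B$ is
$$\int|b_\perp|^2+|B|^2(\operatorname{div}\xi+2\kappa\cdot\xi)^2+\gamma p(\operatorname{div}\xi)^2-2(\xi\cdot\nabla p)(\kappa\cdot\xi).$$
Here $b_\perp$ is the part of $b=\operatorname{curl}(\xi\times B)$ orthogonal to $B$.

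For $k\in2\pi\mathbb N$, take
$$\psi=(1+\cos2\pi mA_m)\psi_0,\qquad\zeta=\psi\,\nabla A_m/|B_m|^2,$$
$$\xi=\zeta\cos ky-k^{-1}(\operatorname{div}\zeta+2\lambda_m\psi)\sin ky\ e_2 .$$
Then $\operatorname{div}\xi=-2\kappa_m\cdot\xi=-2\lambda_m\psi\cos ky$. Also $b\cdot\nabla A_m=(B_m\cdot\nabla\psi)\cos ky$ and $b_2=O(1/k)$. As $k\to\infty$, the second derivative tends to
$$\frac12\int\frac{(B_m\cdot\nabla\psi)^2}{|B_m|^2}+4\gamma p_m\lambda_m^2\psi^2-2P_m'(A_m)\lambda_m\psi^2\ dx\,dz .$$

The derivative $B_m\cdot\nabla$ does not act on the oscillating factor in $\psi$. The mean of $\cos\theta\,(1+\cos\theta)^2$ is $1$. Using $A_m$ as a coordinate in place of $x$, we find that as $m\to\infty$ the last expression tends to
$$C_0-\nu\int\lambda_\infty\psi_0^2 ,$$
where $C_0$ does not depend on $\nu$. Choose $\nu$ to make this negative, then $m$ large, then $k$ large. This fixes $p_0$, and the infimum $W_0$ of $W$ over accessible states satisfies
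$$W_0<W(B_m,p_m).\tag{21}$$

**Step 3: minimizing sequences become planar.** Given an admissible $\Psi$, conjugate it by $y\mapsto2y$. Since $(e_3,p_0)$ does not depend on $y$, this produces the accessible state
$$(B_1,\tfrac12B_2,B_3)(x,2y,z),\qquad p(x,2y,z).$$
Its energy is $W-\frac38\int B_2^2$. Hence $\frac38\int B_2^2\le W-W_0$ for every accessible state.

**Step 4: bounded current is impossible.** Suppose that a minimizing sequence $(B^n,p^n)$ has $\|\operatorname{curl}B^n\|_1$ bounded. The fields are divergence-free and bounded in $L^2$, so a subsequence converges in $L^1$ to some $B\in L^2$. By Step 3, $B_2=0$.

Put $A=x-\int_0^zB_1\,dz'$, so that $B=(-\partial_zA,0,\partial_xA)$. Choose a smooth $A^\epsilon$, with $A^\epsilon-x$ periodic and zero at $z=0$, that is within $\epsilon$ of $A$ in $L^2_yH^1_{x,z}$.

Let $\pi^n$ be the footpoint map of $B^n$. Let $o_n(a)=\int|B^n\cdot\nabla A^\epsilon|\,dt$, integrated along the line starting at $a$. On that line $|A^\epsilon-\pi_1^n|\le o_n(a)$. By (2),
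$$\int o_n\,da=\int|B^n\cdot\nabla A^\epsilon|\ \longrightarrow\ \int|B\cdot\nabla_{x,z}(A^\epsilon-A)|\le C\epsilon.\tag{22}$$
The line starting at $(a,0)$ ends at $(a,1)$. Letting $\epsilon\to0$ in (22) therefore shows that $A=x$ on the top plate too.

The density $\rho_n=(p^n)^{1/\gamma}$ is frozen in. Therefore
$$\int\rho_n|A^\epsilon-\pi_1^n|\le C\int o_n\,da .$$
For the same reason, with $\mu=\frac{\gamma}{\gamma-1}P_m^{1-1/\gamma}$, the number $C_1=\int\mu(\pi_1^n)\rho_n$ is the same for all accessible states. Young's inequality gives
$$\frac{\rho^\gamma}{\gamma-1}\ge\mu(s)\rho-P_m(s),$$
with equality when $\rho^\gamma=P_m(s)$. Apply it with $\rho=\rho_n$ and $s=A^\epsilon$. Let $n\to\infty$ and then $\epsilon\to0$. Since $\mu$ is Lipschitz,
$$W_0\ge\int_0^1\mathcal J_m\big(A(\cdot,y,\cdot)\big)dy+C_1\ge\mathcal J_m(A_m)+C_1=W(B_m,p_m).$$
This contradicts (21). The same argument applies to every subsequence, so the total current tends to infinity. ∎

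### (b) Curved plates

**A symmetric potential field with a null.** Let $\mathcal G$ be the Dirichlet Green function of $\mathbb T^2\times(0,3)$. Put
$$u=z+c_1\sum_\pm\mathcal G\big(\cdot,(\pm d,0,1)\big)+c_2\sum_\pm\int_1^3\mathcal G\big(\cdot,(\pm d,0,s)\big)\,ds .$$
Start with $c_2=0$. Choose $c_1>0$ so small that $\partial_zu\ge\frac12$ on $z=2$ for all $d$. Next choose $d>0$ so small that $u(0,0,1)>u(0,0,2)$. Then choose $c_2>0$ so small that this inequality persists and $\partial_zu\ge\frac14$ on $z=2$ away from the two charged segments. This is possible because the logarithmic singularities there do not depend on $z$.

By symmetry, $\nabla u$ is vertical on the axis $x=y=0$. On this axis $u$ has a maximum in $0<z<2$, and that point is a zero of $\nabla u$.

Remove from $\mathbb T^2\times(0,2)$ the $\epsilon$-neighbourhoods of the two segments. On the boundary of either neighbourhood, consider the derivative of $u$ towards the segment. Every source on that segment contributes positively. Those within distance $2\epsilon$ contribute at least $c/\epsilon$, and all remaining terms are bounded. For small $\epsilon$, therefore, $\nabla u$ points strictly outward along the whole upper boundary.

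Smooth this boundary while keeping transversality, and reflect in $z=0$, extending $u$ as an odd function. The resulting region is the image of the slab $|z|\le1$ under an embedding $\Theta_1$. This embedding is joined to the identity by embeddings $\Theta_t$ that commute with the reflection. By Moser's theorem [18], after multiplying $u$ by a constant, we may choose $\Theta_1$ so that the flux density on the plates is $1$.

**Non-attainment.** Let $M_t$ be the matrix of $\Theta_t$. Let $B_t=M_t^{-1}\nabla u_t$ be divergence-free, with third component $1$ on the plates and with $u_t$ periodic and odd in $z$. These fields depend continuously on $t$ in $C^\infty$. We have $B_0=e_3$, while $B_1$ has a zero. Let $t_*>0$ be the first value of $t$ at which $B_t$ has a zero.

For $t<t_*$, the function $u_t$ increases along field lines at a rate bounded below, so $B_t$ is a braid. Each line crosses $z=0$ and is its own mirror image. Thus $B_t$ is equivalent to $e_3$.

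Now take $M=M_{t_*}$. Since $MB_{t_*}$ is a gradient, every braid $\tilde B$ equivalent to $e_3$ satisfies
$$E(\tilde B)=E(B_{t_*})+E(\tilde B-B_{t_*}).$$
Taking $\tilde B=B_t$ with $t\uparrow t_*$ shows that the infimum is $E(B_{t_*})$. Only $B_{t_*}$ could attain it, and $B_{t_*}$ is not a braid. ∎
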